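\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,latexsym}
\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=red}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Symplectic Banach spaces without splittings]{A symplectic Banach space that is not the sum of a space and its dual}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	It is known that a symplectic form on a Banach space need not admit a Lagrangian splitting: Kalton and Swanson found such a form on the Kalton--Peck space. That space, however, is isomorphic to $Y\oplus Y^*$, so it carries another symplectic form which does split. We construct a separable uniformly convex symplectic Banach space which is not isomorphic to $Y \oplus Y^*$ for any Banach space $Y$. It is assembled from symplectically self-polar convex bodies with few operators. We show that in $\R^d$ there are such bodies on which every operator of norm one lies within $O((\log d/d)^{1/4})$ of a multiple of the identity, in the normalized trace norm. The exponent $1/4$ is optimal, whereas for general symmetric convex bodies the corresponding exponent is $1/2$.
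\end{abstract}

\maketitle

\section{Introduction}

A real Banach space $Z$ with a bounded alternating bilinear form $\omega$ is called \emph{symplectic} if $x \mapsto \omega(x,\cdot)$ is an isomorphism of $Z$ onto $Z^*$. The basic example is $Y \oplus Y^*$, where $Y$ is reflexive, with the form
\begin{equation}\label{eq:canonical}
	\omega\big((y,y^*),(z,z^*)\big) = z^*(y) - y^*(z).
\end{equation}
Weinstein~\cite{weinstein} asked whether every symplectic Banach space is of this kind. Equivalently, is it always a direct sum of two closed isotropic subspaces? Such a decomposition is called a \emph{Lagrangian splitting}.

It was proved by Kalton and Swanson~\cite{kaltonswanson} that the natural form on the Kalton--Peck space $Z_2$~\cite{kaltonpeck} has no Lagrangian splitting, and Castillo, Cuellar, Gonz\'alez and Pino~\cite{ccgp} extended this to the higher Rochberg spaces. In these examples the obstruction belongs to the form and not to the space. Indeed, each of these spaces is isomorphic to its square and to its dual, so it is isomorphic to some $Y \oplus Y^*$. This leaves the isomorphic version of Weinstein's question, which as far as we know has remained open: must a Banach space that admits a symplectic form be isomorphic to $Y \oplus Y^*$ for some $Y$?

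In this paper we show that the answer is negative. Theorem~\ref{thm:main} gives a separable uniformly convex symplectic space $Z$ such that $Z^m$ is isomorphic to a space of the form $Y \oplus Y^*$ if and only if $m$ is even. In particular, no symplectic form on $Z$ has a Lagrangian splitting.

The space $Z$ is built from finite-dimensional pieces. A norm on a symplectic vector space is called \emph{self-polar} if
\[
	\|x\| = \sup\{\omega(x,y) : \|y\| \leq 1\}
\]
for all $x$. In finite dimensions this says that the unit ball is a \emph{symplectically self-polar convex body} in the sense of Berezovik and Karasev~\cite{berezovikkarasev}. We prove in Theorem~\ref{thm:few} that there are self-polar norms on $\R^d$ for which every operator is close to a multiple of the identity, with relative error of order $(\log d/d)^{1/4}$. Hence these spaces are at distance at least $c(d/\log d)^{1/4}$ from all spaces $Y \oplus_2 Y^*$ (Corollary~\ref{cor:distance}). For comparison, the $d$-dimensional Kalton--Peck space is $O(\log d)$-isomorphic to a Euclidean space. Theorem~\ref{thm:sharp} shows that the exponent $1/4$ in Theorem~\ref{thm:few} cannot be improved.

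Random normed spaces with few operators go back to Gluskin~\cite{gluskin} and Szarek~\cite{szarekfew}, and without the requirement of self-polarity the exponent is $1/2$. The method of gluing such spaces into an $\ell_2$-sum is due to Bourgain~\cite{bourgain} and Szarek~\cite{szarekcomplex}. Mankiewicz~\cite{mankiewicz} used it to obtain multiplicative functionals on the algebra of operators, and we follow his scheme in Section~\ref{sec:space}. The additional difficulty here is that the random space must coincide with its own dual. We achieve this by defining it as a random symplectic reduction of $\ell_q \oplus_2 \ell_q^* \oplus_2 \ell_2$.

\section{Preliminaries}\label{sec:prelim}

The dimension $d$ is always even. On $\R^d$ we use the standard inner product, the Euclidean norm $|\cdot|$, and the form $\omega(x,y) = \langle Jx,y\rangle$, where $J$ is the standard complex structure. The $\ell_p$-norm of a vector $\lambda \in \R^N$ is denoted by $|\lambda|_p$. The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line.

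For an operator $T$ on $\R^d$ with singular values $s_1, \dots, s_d$ we put
\[
	\tau(T) = \frac{\tr T}{d}, \qquad \|T\|_{\tr} = \frac1d \sum_{i} s_i, \qquad \|T\|_{\op} = \max_i s_i,
\]
and $\|T\|_{\HS}$ is the usual Hilbert--Schmidt norm. If $X = (\R^d, \|\cdot\|)$ is a normed space, then $\|T\|_X$ is the norm of $T \colon X \to X$. Since $\tau(T)$ is the mean of the eigenvalues, $|\tau(T)| \leq \|T\|_X$.

We now describe the norms used throughout the paper. Fix $1 \leq q \leq 2$, the conjugate exponent $r \in [2,\infty]$, and vectors $g_1, \dots, g_N \in \R^d$. For $\lambda \in \R^N$ write $G\lambda = \sum_j \lambda_j g_j$. For $\lambda \in \R^N$ and $w \in \R^d$ define $u(\lambda,w) \in \R^N$ by
\[
	u(\lambda,w)_i = \omega\big(g_i,\, w + \tfrac12 G\lambda\big),
\]
and set
\begin{equation}\label{eq:norm}
	\|x\| = \min \Big\{ \big(|\lambda|_q^2 + |u(\lambda,w)|_r^2 + |w|^2\big)^{1/2} :\ x = G\lambda + w \Big\}.
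\end{equation}
The next lemma is an instance of the fact that linear symplectic reduction preserves self-polarity, see~\cite{berezovikkarasev}. We include the short proof.

\begin{lemma}\label{lem:selfpolar}
	The norm~\eqref{eq:norm} is self-polar for every choice of $g_1, \dots, g_N$.
\end{lemma}

\begin{proof}
	Equip $W = \R^N \times \R^N \times \R^d$ with the norm $(|\lambda|_q^2 + |u|_r^2 + |w|^2)^{1/2}$ and the symplectic form
	\[
		\Omega\big((\lambda,u,w),(\lambda',u',w')\big) = \langle \lambda,u'\rangle - \langle \lambda',u\rangle + \omega(w,w').
	\]
	By the duality of $\ell_q$ and $\ell_r$, this norm is self-polar. Let $M \subset W$ be the subspace given by $u = u(\lambda,w)$, and let $\pi \colon M \to \R^d$ be the surjection $\pi(\lambda,u,w) = G\lambda + w$. Then~\eqref{eq:norm} is the quotient norm induced by $\pi$. For $z,z' \in M$ we have
	\[
		\Omega(z,z') = \omega\big(G\lambda,\, w' + \tfrac12 G\lambda'\big) + \omega\big(w + \tfrac12 G\lambda,\, G\lambda'\big) + \omega(w,w') = \omega(\pi z, \pi z').
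	\]
	It follows that $|\omega(x,y)| \leq \|x\|\,\|y\|$. It also follows that $\ker \pi$ lies in the $\Omega$-orthogonal complement $M^\Omega$. Both spaces have dimension $N$, so $M^\Omega = \ker \pi$.

	Now take $x = \pi z$ with $z \in M$, and put $a = \max\{\omega(x,y) : \|y\| \leq 1\}$. The restriction of $\Omega(z,\cdot)$ to $M$ has norm $a$. By the Hahn--Banach theorem and the self-polarity of $W$, it coincides with the restriction of $\Omega(z',\cdot)$ for some $z' \in W$ of norm $a$. Then $z' - z \in M^\Omega = \ker\pi$. Thus $z' \in M$ and $\pi z' = x$, which gives $\|x\| \leq a$.
\end{proof}

We need two estimates for this norm. Taking $w = 0$ and the $j$-th unit vector for $\lambda$ in~\eqref{eq:norm}, we get
\begin{equation}\label{eq:upper}
	\|g_j\| \leq 1 + \tfrac12 \big|\big(\omega(g_i,g_j)\big)_i\big|_r.
\end{equation}
Applying H\"older's inequality to the optimal decomposition $x = G\lambda + w$, we get
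\begin{equation}\label{eq:lower}
	\langle x,y\rangle \leq \|x\| \Big( |y| + \big|\big(\langle g_i,y\rangle\big)_i\big|_r \Big) \qquad \text{for all } x,y \in \R^d.
\end{equation}

When $q$ is close to $2$, the norm~\eqref{eq:norm} is almost Euclidean on subspaces of small dimension. To express this, consider the inequality
\begin{equation}\label{eq:nj}
	\|x+y\|^2 + \|x-y\|^2 \leq 2^{2/q} \big(\|x\|^2 + \|y\|^2\big).
\end{equation}

\begin{lemma}\label{lem:hilbert}
	For $1 < q \leq 2$ the norm~\eqref{eq:norm} satisfies~\eqref{eq:nj}. Moreover, for every $m$ there is $q(m) < 2$ such that every normed space of dimension at most $m$ which satisfies~\eqref{eq:nj} with some $q \in [q(m),2]$ is $2$-isomorphic to a Euclidean space.
\end{lemma}

\begin{proof}
	Inequality~\eqref{eq:nj} holds in $\ell_q$, $\ell_r$ and $\ell_2$ by a theorem of Clarkson~\cite{clarksonnj}. It passes to $\ell_2$-sums, subspaces and quotients, and this proves the first claim.

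	If the second claim were false, the compactness of the Banach--Mazur compactum would give a non-Euclidean space satisfying~\eqref{eq:nj} with $q = 2$. Replacing $(x,y)$ by $(x+y,x-y)$ gives the opposite inequality. So this space would satisfy the parallelogram law, a contradiction.
\end{proof}

\section{Random frames}\label{sec:frames}

Let $v_1, \dots, v_N$ be unit vectors in $\R^d$, and let
\[
	Fx = \frac dN \sum_{j=1}^N \langle v_j,x\rangle\, v_j
\]
be their frame operator. We call $S$ a \emph{test operator} if $\tr S = 0$ and $\|S\|_{\op} \leq 1$. In this section we show that, for a random frame, a test operator cannot bring many vectors of the frame close to vectors of the frame.

\begin{lemma}\label{lem:random}
	There is an absolute constant $C_0 \geq 1$ with the following property. Let $d$ be sufficiently large, $\mu = C_0 \sqrt{\log d/d}$, $d \leq N \leq d^3$ and $2\sqrt\mu \leq \epsilon \leq 1$. Then there are unit vectors $v_1, \dots, v_N \in \R^d$ such that:
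	\begin{enumerate}[label=\textup{(\roman*)}]
		\item $|\langle v_i,v_j\rangle| \leq \mu$ and $|\omega(v_i,v_j)| \leq \mu$ for $i \neq j$;
		\item $\|F - I\|_{\op} \leq C_0 \sqrt{d/N}$;
		\item if $|y| \leq 1$ and $t \geq 2\sqrt\mu$, then $|\langle v_j,y\rangle| \geq t$ for at most $2/t^2$ indices $j$;
		\item for every test operator $S$, the inequality $\max_i |\langle v_i,Sv_j\rangle| \geq \epsilon$ holds for at most $C_0\, d\, \epsilon^{-5}$ indices $j$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Choose the vectors independently and uniformly on the unit sphere. If $C_0$ is large enough, then (i) and (ii) hold with probability tending to $1$. For (i) this follows from concentration on the sphere and a union bound. For (ii) it is the standard estimate for the empirical covariance of an isotropic subgaussian vector~\cite[Theorem~5.39]{vershynin}.

	Property (iii) follows from (i). Indeed, suppose there are $k$ such indices. For suitable signs, the sum over them satisfies
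	\[
		kt \leq \Big|\sum \pm v_j\Big| \leq \sqrt{k + k^2\mu} \leq \sqrt{k + k^2t^2/4},
	\]
	so $k \leq 4/(3t^2)$.

	We turn to (iv). For a fixed test operator $S$ and any $i,j$ we have
	\[
		\mathbb P\big( |\langle v_i,Sv_j\rangle| \geq \epsilon/2 \big) \leq 2e^{-c_1\epsilon^2 d}
	\]
	with an absolute constant $c_1 \in (0,1]$. For $i \neq j$ we condition on $v_j$ and apply concentration to a linear function. For $i = j$ we use that $v \mapsto \langle v,Sv\rangle$ is $2$-Lipschitz on the sphere and has mean $\tau(S) = 0$.

	Say that two pairs $(i,j)$ and $(i',j')$ are \emph{disjoint} if $\{i,j\} \cap \{i',j'\} = \emptyset$. The events above are independent for pairwise disjoint pairs. The set of test operators has an $(\epsilon/2)$-net, in the norm $\|\cdot\|_{\op}$, with at most $(6/\epsilon)^{d^2}$ elements. Let $m = \lceil 14\, d/(c_1\epsilon^3) \rceil$. Consider the event that, for some $S$ in the net, $|\langle v_i,Sv_j\rangle| \geq \epsilon/2$ for $m$ pairwise disjoint pairs. Its probability is at most
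	\[
		\Big(\frac6\epsilon\Big)^{d^2} \big(2N^2 e^{-c_1\epsilon^2 d}\big)^m \leq \exp\Big( \frac{6d^2}{\epsilon} - \frac{c_1}{2}\, m \epsilon^2 d \Big) \leq e^{-d^2}.
	\]
	Here we used that $\epsilon^2 d \geq \sqrt d$, so that $2N^2 \leq e^{c_1\epsilon^2 d/2}$ for large $d$. Fix vectors which satisfy (i) and (ii) and for which this event does not occur.

	Let $S$ be any test operator, and call a pair $(i,j)$ \emph{large} if $|\langle v_i,Sv_j\rangle| \geq \epsilon$. Comparing $S$ with a point of the net, we see that a maximal family of pairwise disjoint large pairs has fewer than $m$ members. The indices occurring in this family form a set $A$ with $|A| \leq 2m$ which meets every large pair. So if $(i,j)$ is large, then either $j \in A$, or $i \in A$ and $|\langle v_j, S^{\mathsf T}v_i\rangle| \geq \epsilon$. By (iii), the number of such $j$ is at most $2m(1 + 2\epsilon^{-2})$. This is at most $C_0\, d\, \epsilon^{-5}$ if $C_0$ is large enough in terms of $c_1$.
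\end{proof}

Let $r \in (2,\infty]$ and $R > 0$. We say that the unit vectors $v_1, \dots, v_N$ form an \emph{$(r,R)$-admissible frame} if
\begin{align}
	\|F - I\|_{\op} &\leq \frac14, \label{eq:A1} \\
	\big|\big(\omega(v_i,v_j)\big)_i\big|_r &\leq \frac1{R^2} \qquad \text{for every } j, \label{eq:A2} \\
	\frac1N \sum_{j=1}^N \big|\big(\langle v_i,Sv_j\rangle\big)_i\big|_r &\leq \frac1R \qquad \text{for every test operator } S. \label{eq:A3}
\end{align}

\begin{lemma}\label{lem:admissible}
	\leavevmode
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item For all sufficiently large $d$ there is an $(\infty,R)$-admissible frame in $\R^d$ with $R = c\,(d/\log d)^{1/4}$.
		\item Let $2 < r < \infty$ and $R > 0$ be fixed. For all sufficiently large $d$ there is an $(r,R)$-admissible frame in $\R^d$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	(a) Apply Lemma~\ref{lem:random} with $N = d^3$ and $\epsilon = 2\sqrt\mu$, and put $R = 1/(2\epsilon)$. Then~\eqref{eq:A1} follows from (ii). Condition~\eqref{eq:A2} follows from (i), since $R^{-2} = 16\mu$. By (iv), the left-hand side of~\eqref{eq:A3} is at most $\epsilon + C_0\, d^{-2}\epsilon^{-5}$. Since $\epsilon \geq d^{-1/4}$, this is at most $2\epsilon$ for large $d$.

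	(b) First choose $\epsilon \in (0,1)$, and then an integer $L$, so that
	\[
		2\epsilon^{1-2/r} + \frac{2C_0}{L\epsilon^5} \leq \frac1R, \qquad \frac{C_0}{\sqrt L} \leq \frac14.
	\]
	Apply Lemma~\ref{lem:random} with this $\epsilon$, with $N = Ld$, and with $d$ large. Then~\eqref{eq:A1} holds. The left-hand side of~\eqref{eq:A2} is at most $\mu (Ld)^{1/r}$, which tends to $0$ as $d \to \infty$ because $r > 2$.

	To check~\eqref{eq:A3}, take $|y| \leq 1$ and put $a_i = |\langle v_i,y\rangle|$ and $t = 2\sqrt\mu$. By (iii), there are at most $1/(2\mu)$ indices with $a_i \geq t$. By (i), the Gram matrix of the corresponding vectors has norm at most $3/2$. Hence the sum of $a_i^2$ over these indices is at most $2$. The sum over all indices equals $L\langle Fy,y\rangle \leq 2L$. Therefore, for large $d$,
	\[
		\sum_i a_i^r \leq 2 \max_i a_i^{r-2} + 2L\,t^{r-2} \leq 2\max_i a_i^{r-2} + \epsilon^{r-2}.
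	\]
	So $|(a_i)_i|_r \leq 2$ always, and $|(a_i)_i|_r \leq 2\epsilon^{1-2/r}$ if $\max_i a_i < \epsilon$. We apply this to $y = Sv_j$. By (iv), the proportion of indices $j$ with $\max_i a_i \geq \epsilon$ is at most $C_0/(L\epsilon^5)$, and~\eqref{eq:A3} follows.
\end{proof}

\section{Self-polar bodies with few operators}\label{sec:few}

Given an $(r,R)$-admissible frame, we define the \emph{associated space} $X$ as $\R^d$ with the norm~\eqref{eq:norm}, where $g_j = Rv_j$ and $q$ is conjugate to $r$. This norm is self-polar by Lemma~\ref{lem:selfpolar}.

\begin{lemma}\label{lem:operators}
	Let $X$ be the space associated with an $(r,R)$-admissible frame.
	\begin{enumerate}[label=\textup{(\alph*)}]
		\item Every operator $T$ on $X$ satisfies $\|T - \tau(T)I\|_{\tr} \leq 24\,\|T\|_X/R$.
		\item If $H$ is a Euclidean space, then all operators $A \colon X \to H$ and $B \colon H \to X$ satisfy $\|BA\|_{\tr} \leq 3\,\|A\|\,\|B\|/R^2$.
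	\end{enumerate}
\end{lemma}

\begin{proof}
	By~\eqref{eq:upper} and~\eqref{eq:A2},
	\begin{equation}\label{eq:short}
		\|v_j\| \leq \frac{3}{2R} \qquad \text{for all } j.
	\end{equation}

	(a) Put $T_0 = T - \tau(T)I$ and $\Delta = \|T_0\|_{\tr}$. Note that $\|T_0\|_X \leq 2\|T\|_X$. By the polar decomposition there is an orthogonal operator $O$ with $\tau(O^{\mathsf T}T_0) = \Delta$. Then $S = \frac12(O - \tau(O)I)$ is a test operator, and $\tau(S^{\mathsf T}T_0) = \Delta/2$ because $T_0$ is traceless. Using~\eqref{eq:A1}, we obtain
	\[
		\frac1N \sum_j \langle T_0v_j, Sv_j\rangle = \tau(S^{\mathsf T}T_0F) \geq \frac\Delta2 - \Delta\,\|F - I\|_{\op} \geq \frac\Delta4.
	\]
	On the other hand, \eqref{eq:lower} and~\eqref{eq:short} give
	\[
		\langle T_0v_j,Sv_j\rangle \leq \frac{3\|T\|_X}{R} \Big( 1 + R\,\big|\big(\langle v_i,Sv_j\rangle\big)_i\big|_r \Big).
	\]
	Averaging over $j$ and using~\eqref{eq:A3}, we get $\Delta/4 \leq 6\|T\|_X/R$.

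	(b) By~\eqref{eq:A1} and~\eqref{eq:short},
	\[
		\|A\|_{\HS}^2 \leq \frac43 \tr(A^{\mathsf T}AF) = \frac43 \cdot \frac dN \sum_j |Av_j|^2 \leq \frac{3d}{R^2}\,\|A\|^2.
	\]
	The operator $B^{\mathsf T}J \colon X \to H$ has norm at most $\|B\|$, since $\langle B^{\mathsf T}Jx,h\rangle = \omega(x,Bh)$ and the norm is self-polar. Applying the previous inequality to it, we get $\|B\|_{\HS}^2 \leq 3d\,\|B\|^2/R^2$. It remains to use $d\,\|BA\|_{\tr} \leq \|A\|_{\HS}\|B\|_{\HS}$.
\end{proof}

Our finite-dimensional results are the following two theorems and the corollary between them.

\begin{theorem}\label{thm:few}
	For every even $d$ there is a space $X = (\R^d,\|\cdot\|)$ with a self-polar norm such that every operator $T$ satisfies
	\[
		\|T - \tau(T)I\|_{\tr} \leq C \Big(\frac{\log d}{d}\Big)^{1/4} \|T\|_X.
	\]
\end{theorem}

\begin{proof}
	For large $d$, combine Lemma~\ref{lem:admissible}(a) with Lemma~\ref{lem:operators}(a). For the remaining $d$, take the Euclidean norm and increase $C$.
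\end{proof}

\begin{corollary}\label{cor:distance}
	In the space $X$ of Theorem~\ref{thm:few}, every projection of rank $d/2$ has norm at least $c\,(d/\log d)^{1/4}$. The same lower bound holds for the Banach--Mazur distance from $X$ to $Y \oplus_2 Y^*$, for every normed space $Y$ of dimension $d/2$.
\end{corollary}

\begin{proof}
	If $P$ is such a projection, then all eigenvalues of $P - \tau(P)I$ equal $\pm1/2$. By Weyl's inequality, the sum of the singular values of an operator is at least the sum of the moduli of its eigenvalues. Hence $\|P - \tau(P)I\|_{\tr} \geq 1/2$, and the first claim follows. For the second claim, transfer the projection of $Y \oplus_2 Y^*$ onto $Y$ to the space $X$.
\end{proof}

The next theorem shows that self-polarity always forces the existence of operators far from the multiples of the identity.

\begin{theorem}\label{thm:sharp}
	Let $X = (\R^d,\|\cdot\|)$ have a self-polar norm. Then there is an operator $T$ with
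	\[
		\|T\|_X \leq C\,d^{1/4}\log d
	\]
	which has eigenvalues $1$ and $-1$, each of multiplicity $m \geq c\,d/\log d$, while its other eigenvalues are zero. Consequently, $\|T - \tau(T)I\|_{\tr} \geq c/\log d$ with respect to every inner product on $\R^d$, and the exponent $1/4$ in Theorem~\ref{thm:few} cannot be increased.
\end{theorem}

\begin{proof}
	We use the following standard facts, see~\cite{mcduffsalamon} for the first and~\cite{tomczak} for the other two.
	\begin{itemize}[leftmargin=*]
		\item For every ellipsoid there is a symplectic basis $e_j,f_j$ in which it has the form $\sum_j (x_j^2 + y_j^2)/\rho_j^2 \leq 1$ (Williamson).
		\item Every $d$-dimensional normed space has an inner product for which the standard Gaussian vector $\gamma$ satisfies $\E\|\gamma\| \cdot \E\|\gamma\|_* \leq C\,d\log d$. Here $\|\cdot\|_*$ is the dual norm (Figiel--Tomczak-Jaegermann, Pisier).
		\item If $K \subset \R^m$ is a symmetric convex body with support function $h_K$, and $O$ is a Haar distributed orthogonal matrix, then (Chevet)
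		\begin{equation}\label{eq:chevet}
			\E \max_{a,b \in K} \langle Oa,b\rangle \leq \frac{C}{\sqrt m} \cdot \max_{|a|=1} h_K(a) \cdot \E\, h_K(\gamma).
		\end{equation}
	\end{itemize}
	Call a Euclidean norm \emph{compatible} if it has an orthonormal symplectic basis. We first construct two compatible norms.

	Scale the inner product from the second fact so that both expectations are at most $C\sqrt{d\log d}$, and take a Williamson basis for it. Then $\gamma = \sum_j \rho_j(\xi_je_j + \eta_jf_j)$ with independent standard Gaussians $\xi_j,\eta_j$. By self-polarity, $\|\gamma\|_*$ has the same distribution as $\|\gamma'\|$, where $\gamma' = \sum_j \rho_j^{-1}(\xi'_je_j + \eta'_jf_j)$ and the Gaussians $\xi_j',\eta_j'$ are taken independent of the previous ones. The coordinates of $\gamma + \gamma'$ are independent and have variances $\rho_j^2 + \rho_j^{-2} \geq 1$. Let $|\cdot|_{(0)}$ be the compatible norm for which this basis is orthonormal, and let $\gamma_0$ be its standard Gaussian vector. By Jensen's inequality,
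	\begin{equation}\label{eq:mean}
		\E\|\gamma_0\| \leq \E\|\gamma + \gamma'\| \leq C\sqrt{d\log d}.
	\end{equation}

	Next, by John's theorem there is an ellipsoid $E$ with $E \subset B_X \subset \sqrt d\,E$, where $B_X$ is the unit ball. Take a Williamson basis for $E$, with semi-axes $\rho_j$, and let $|\cdot|_{(1)}$ be the compatible norm for which it is orthonormal. Passing to symplectic polars, we see that $B_X$ also contains the ellipsoid with semi-axes $1/(\rho_j\sqrt d)$. For each $j$, one of the two semi-axes is at least $d^{-1/4}$. Splitting the coordinates into two groups accordingly, we get
	\begin{equation}\label{eq:radius}
		\|x\| \leq \sqrt2\, d^{1/4}\, |x|_{(1)}.
	\end{equation}

	A positive definite symplectic matrix is diagonalized by an orthogonal symplectic one. Therefore there is a symplectic basis, denoted again by $e_j,f_j$, which is orthonormal for $|\cdot|_{(0)}$ and orthogonal for $|\cdot|_{(1)}$, with $|e_j|_{(1)} = s_j \geq 1$ and $|f_j|_{(1)} = 1/s_j$. From $1 = \omega(e_j,f_j) \leq \|e_j\|\,\|f_j\|$, together with~\eqref{eq:mean} and~\eqref{eq:radius}, we get $s_j \leq Cd$. So there are a number $s$ and a set $A$ of $m \geq c\,d/\log d$ indices with $s \leq s_j \leq 2s$ for $j \in A$.

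	For $a \in \R^A$ and $x \in \R^d$ define
	\[
		Ua = \sum_{j \in A} a_je_j, \quad Va = \sum_{j \in A} a_jf_j, \quad \alpha(x) = \big(\omega(e_j,x)\big)_{j \in A}, \quad \beta(x) = \big(\omega(x,f_j)\big)_{j \in A}.
	\]
	For an orthogonal operator $O$ on $\R^A$ put
	\[
		Tx = s^{-1}\,UO\alpha(x) + s\,VO^{\mathsf T}\beta(x).
	\]
	Then $TUa = sVO^{\mathsf T}a$ and $TVa = s^{-1}UOa$, and $T$ vanishes on the remaining basis vectors. Thus $T$ has the required eigenvalues.

	By self-polarity, the body $K = \alpha(B_X)$ has support function $h_K(a) = \|Ua\|$, and
	\[
		\|UO\alpha\|_X = \max_{a,b \in K}\langle Oa,b\rangle.
	\]
	By~\eqref{eq:radius} we have $h_K(a) \leq C\,d^{1/4}s\,|a|$, and by~\eqref{eq:mean} we have $\E\,h_K(\gamma) \leq C\sqrt{d\log d}$. So~\eqref{eq:chevet} gives $\E\|UO\alpha\|_X \leq C\,s\,d^{1/4}\log d$ for a random $O$. In the same way, $\E\|VO^{\mathsf T}\beta\|_X \leq C\,s^{-1}d^{1/4}\log d$. Hence some $O$ gives the required bound on $\|T\|_X$. The last assertion of the theorem follows from Weyl's inequality.
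\end{proof}

\section{The infinite-dimensional space}\label{sec:space}

We choose exponents $q_k$ and spaces $X_k$ of dimension $d_k$ recursively. Put $q_1 = 3/2$, and let $r_k$ denote the exponent conjugate to $q_k$. Once $q_k < 2$ is known, Lemma~\ref{lem:admissible}(b) provides an $(r_k,k)$-admissible frame in a dimension $d_k$ so large that
\begin{equation}\label{eq:growth}
	d_1 + \dots + d_{k-1} \leq d_k/k.
\end{equation}
Let $X_k$ be the associated space. Then put $q_{k+1} = \max\{q_k, q(d_k)\} < 2$, where $q(d_k)$ is given by Lemma~\ref{lem:hilbert}. Define
\[
	Z = \Big(\bigoplus_{k \geq 1} X_k\Big)_{\ell_2}, \qquad \omega(x,y) = \sum_k \omega(x_k,y_k).
\]

The space $Z$ is separable. Since each $X_k$ is self-polar, the map $x \mapsto \omega(x,\cdot)$ is an isometry of $Z$ onto $Z^*$, so $Z$ is symplectic. The spaces $\ell_p$ with $3/2 \leq p \leq 3$ have a common modulus of uniform convexity~\cite{clarksonuc}. Hence their $\ell_2$-sums are uniformly convex~\cite{day}. By the proof of Lemma~\ref{lem:selfpolar}, $Z$ is a quotient of a subspace of such a sum, so $Z$ is uniformly convex as well.

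Let $\mathcal L(Z)$ be the algebra of bounded operators on $Z$. For $T \in \mathcal L(Z)$, the symplectic adjoint $T^\dagger$ is defined by $\omega(Tx,y) = \omega(x,T^\dagger y)$.

\begin{lemma}\label{lem:character}
	There is a linear functional $\chi \colon \mathcal L(Z) \to \R$ such that
	\[
		\chi(I) = 1, \qquad \chi(ST) = \chi(S)\chi(T), \qquad \chi(T^\dagger) = \chi(T)
	\]
	for all $S,T \in \mathcal L(Z)$.
\end{lemma}

\begin{proof}
	Let $P_k$, $P_{<k}$ and $P_{>k}$ be the natural projections of $Z$ onto $X_k$, onto the sum of the earlier summands, and onto the sum of the later summands. For $T \in \mathcal L(Z)$ write $T_k = P_kT|_{X_k}$. Then $|\tau(T_k)| \leq \|T\|$. Fix a free ultrafilter $\mathcal U$ on the positive integers and put
	\[
		\chi(T) = \lim_{\mathcal U} \tau(T_k).
	\]
	This functional is linear and $\chi(I) = 1$. Also $(T^\dagger)_k = JT_k^{\mathsf T}J^{-1}$, so $\chi(T^\dagger) = \chi(T)$. It remains to prove multiplicativity.

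	Call a sequence of operators $A_k$ on $\R^{d_k}$ \emph{negligible} if, for every $\delta > 0$ and all large $k$, there is a subspace of codimension at most $\delta d_k$ on which $|A_kx| \leq \delta|x|$. We need the following properties.
	\begin{itemize}[leftmargin=*]
		\item Negligible sequences are closed under sums and under multiplication by bounded sequences of scalars. They are also closed under products: if $E$ and $E'$ are the subspaces for $A_k$ and $A_k'$, use $E' \cap (A_k')^{-1}(E)$ for $A_kA_k'$.
		\item A sequence with $\operatorname{rank} A_k = o(d_k)$ is negligible.
		\item A sequence with $\|A_k\|_{\tr} \to 0$ is negligible, since at most $d_k\|A_k\|_{\tr}/\delta$ singular values exceed $\delta$.
		\item If $(a_kI)$ is negligible, then $a_k \to 0$.
	\end{itemize}
	By Lemma~\ref{lem:operators}(a), the sequence $T_k - \tau(T_k)I$ is negligible for every $T \in \mathcal L(Z)$.

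	Now take $S,T \in \mathcal L(Z)$ and write
	\[
		(ST)_k = S_kT_k + P_kSP_{<k}T|_{X_k} + P_kSP_{>k}T|_{X_k}.
	\]
	The second term has rank at most $d_k/k$ by~\eqref{eq:growth}. The third term factors through the subspace $P_{>k}T(X_k)$. This subspace has dimension at most $d_k$. It satisfies~\eqref{eq:nj} with $q = q_{k+1}$, because all the later summands do. By Lemma~\ref{lem:hilbert} it is $2$-isomorphic to a Euclidean space. So by Lemma~\ref{lem:operators}(b) the third term has normalized trace norm at most $6\|S\|\,\|T\|/k^2$.

	Thus $(ST)_k - S_kT_k$ is negligible. Each of $(ST)_k$, $S_k$ and $T_k$ differs from its scalar part by a negligible sequence. Therefore the sequence
	\[
		\big(\tau((ST)_k) - \tau(S_k)\tau(T_k)\big)I
	\]
	is negligible, so its coefficients tend to zero. This gives $\chi(ST) = \chi(S)\chi(T)$.
\end{proof}

\begin{theorem}\label{thm:main}
	The separable uniformly convex symplectic Banach space $Z$ is not isomorphic to $Y \oplus Y^*$ for any Banach space $Y$. More generally, $Z^m$ is isomorphic to a space of this form if and only if $m$ is even.
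\end{theorem}

\begin{proof}
	If $m$ is even, take $Y = Z^{m/2}$ and use that $Y^*$ is isomorphic to $Y$.

	For the converse, equip $Z^m$ with the sum of the symplectic forms, denoted again by $\omega$. An operator on $Z^m$ is an $m \times m$ matrix with entries in $\mathcal L(Z)$. Applying $\chi$ to each entry gives a unital algebra homomorphism from $\mathcal L(Z^m)$ to the real $m \times m$ matrices, which we also denote by $\chi$. It satisfies $\chi(T^\dagger) = \chi(T)^{\mathsf T}$.

	Suppose that $Z^m$ is isomorphic to $Y \oplus Y^*$. Then $Y$ is reflexive, and~\eqref{eq:canonical} gives a second symplectic form $\omega'$ on $Z^m$. Both forms identify $Z^m$ with its dual, so $\omega'(x,y) = \omega(Sx,y)$ for an invertible operator $S$. Let $P$ be the projection onto $Y$ along $Y^*$. Since both summands are isotropic for $\omega'$, we have $\omega'(Px,y) = \omega'(x,(I-P)y)$. In terms of $\omega$ this reads
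	\[
		SP = (I - P)^\dagger S.
	\]
	Applying $\chi$, we get
	\[
		\chi(S)\,\chi(P)\,\chi(S)^{-1} = I - \chi(P)^{\mathsf T}.
	\]
	Taking traces gives $\tr\chi(P) = m/2$. But $\chi(P)$ is an idempotent matrix, so its trace is an integer. Hence $m$ is even.
\end{proof}

\begin{remark}
	If a symplectic space is a direct sum of two closed isotropic subspaces, then the form identifies the second subspace with the dual of the first. So Theorem~\ref{thm:main} shows that no symplectic form on $Z$ has a Lagrangian splitting.
\end{remark}

\begin{remark}
	The space $Z$ has no complex structure, since $T^2 = -I$ would give $\chi(T)^2 = -1$. In particular, $Z$ is not isomorphic to the square of any Banach space.
\end{remark}

\section{Discussion and open questions}

\begin{question}
	Does every self-polar norm on $\R^d$ admit a Lagrangian splitting whose projections have norm at most $d^{1/4}$, up to logarithmic factors?
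\end{question}

Theorem~\ref{thm:sharp} does not answer this, because the operator constructed there is an involution only on a subspace. The lower bound $c(d/\log d)^{1/4}$ is Corollary~\ref{cor:distance}. The best upper bound we have is $2\sqrt d$. Indeed, \eqref{eq:radius} and self-polarity give $|x|_{(1)} \leq \sqrt2\,d^{1/4}\|x\|$, so any splitting into Lagrangian subspaces that are orthogonal for $|\cdot|_{(1)}$ has this bound.

\begin{question}
	Theorems~\ref{thm:few} and~\ref{thm:sharp} differ by a power of $\log d$. Can the logarithm in Theorem~\ref{thm:few} be removed?
\end{question}

\begin{question}
	The space $Z$ comes with a finite-dimensional decomposition, but we do not know whether it has a Schauder basis. Is every symplectic Banach space with an unconditional basis isomorphic to $Y \oplus Y^*$ for some $Y$?
\end{question}

\end{document}
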